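# A SHORT PROOF OF LIST DECODABILITY FOR TENSOR PRODUCTS AND INTERLEAVED CODES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the two general theorems of Gopalan, Guruswami and Raghavendra on list decoding products of codes. Both proofs also improve the bounds.

- If $\mathcal C_i$ has relative distance $\delta_i$ and list size $\ell_i$ at radius $\eta_i$, then $\mathcal C_2\otimes\mathcal C_1$ has list size at most $2(\ell_1+1)^{\lceil \varepsilon^{-1}\ln(2\ell_2/\varepsilon)\rceil}$ at radius $\min(\delta_1\eta_2,\delta_2\eta_1)-\varepsilon$, over every alphabet. The proof is algorithmic. It uses one random sample, a union bound and Markov's inequality.

- If $\mathcal C$ has relative distance $\delta$ and list size $\ell$ at radius $\eta<\delta$, then every interleaving of $\mathcal C$ has list size at most $\ell^{\log_2(\delta/(\delta-\eta))}$ at that radius. The proof is a single induction.

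## 1. Introduction

List decoding, which goes back to Elias [2] and Wozencraft [8], asks for all codewords within a given distance of a received word. A basic question is how the size of this list behaves when a code is assembled from smaller ones. We consider two ways of doing so.

**Definition 1.1.** *(Tensor product)* For codes $\mathcal C_1\subseteq[q]^{n_1}$ and $\mathcal C_2\subseteq[q]^{n_2}$, an $n_2\times n_1$ matrix is in $\mathcal C_2\otimes\mathcal C_1$ when each row is in $\mathcal C_1$ and each column is in $\mathcal C_2$. We write $\mathcal C^{\otimes m}$ for the product of $m$ copies of $\mathcal C$.

**Definition 1.2.** *(Interleaving)* For $\mathcal C\subseteq[q]^n$, an $n\times m$ matrix is in $\mathcal C^{\odot m}$ when each column is in $\mathcal C$. The distance between two such matrices is the fraction of rows in which they differ.

All radii are relative, and $\ell(\mathcal C,\eta)$ is the largest number of codewords of $\mathcal C$ within distance $\eta$ of a single word. Row $i$ and column $j$ of a matrix $M$ are written $M[i,*]$ and $M[*,j]$.

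### 1.1. Tensor products and interleaved codes: Prior work

**1.1.1. Tensoring.** Gopalan, Guruswami and Raghavendra [4, Theorem 2.1] proved that $\mathcal C_2\otimes\mathcal C_1$ is list decodable up to radius $\eta^*=\min(\delta_1\eta_2,\delta_2\eta_1)$, with list size $q^{O_{\varepsilon,\delta_1,\delta_2}(\log\ell_1\log\ell_2)}$ at radius $\eta^*-\varepsilon$. They also showed that this radius cannot be improved in general. Their decoder samples both rows and columns, guesses the entries where these cross, and makes four passes over the matrix. The analysis tracks correct, incorrect and erased lines through the passes, using a concentration inequality for sampling without replacement.

Hemenway, Ron-Zewi and Wootters [5] adapted this method to local list recovery. They guess entire rows from the row lists, and in each column select the candidate that best fits the guess. This yields an approximation to the codeword, at a smaller radius, and a further decoding step removes the remaining errors. Their approach was derandomized in [6] and in small space in [3].

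We take the plan of alternating between rows and columns from [4], and the guessing of entire rows from [5]. Our sampling step resembles the pruning argument of Kopparty, Ron-Zewi, Saraf and Wootters [7], where a few random uncorrupted coordinates separate a codeword from its competitors.

**1.1.2. Interleaving.** Following work of Dinur, Grigorescu, Kopparty and Sudan [1] on group homomorphisms, it was shown in [4, Theorem 2.5] that for $\eta<\delta$,

$$\ell(\mathcal C^{\odot m},\eta)\le\binom{b+r}{r}\ell(\mathcal C,\eta)^r,\qquad b=\Big\lceil\frac{\eta}{\delta-\eta}\Big\rceil,\quad r=\Big\lceil\log_2\frac{\delta}{\delta-\eta}\Big\rceil. \tag{1.1}$$

That proof treats errors found in one column as erasures in later ones, and analyzes the resulting search tree by sorting its edges into three colors. We keep the idea of charging to errors already found, and replace the coloring by one inequality.

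**Organization.** Section 2 states the results. Section 3 treats interleaved codes. Section 4 describes the tensor decoder and Section 5 analyzes it; these two sections do not depend on Section 3. No result from the papers above is used in the proofs. We do not revisit the refinements in [4] for binary linear codes and linear transformations.

## 2. Our Results

### 2.1. List decoding tensor products

The main theorem is the following.

**Theorem 2.1.** *Let $\mathcal C_1\subseteq[q]^{n_1}$ and $\mathcal C_2\subseteq[q]^{n_2}$ be codes of relative distances $\delta_1,\delta_2$. Let $0<\eta_1,\eta_2<1$, and put $\ell_i=\ell(\mathcal C_i,\eta_i)$ and $\eta^*=\min(\delta_1\eta_2,\delta_2\eta_1)$. For $0<\varepsilon\le\eta^*$, let $t=\lceil\varepsilon^{-1}\ln(2\ell_2/\varepsilon)\rceil$. Then*

$$\ell(\mathcal C_2\otimes\mathcal C_1,\eta^*-\varepsilon)\le N:=2(\ell_1+1)^t .$$

*If the codes are linear, a randomized algorithm finds the entire list with probability at least $3/4$. It list decodes each row and each column once, and then performs $O(N\log N)$ trials. A trial costs $O(\ell_2n_1(t+\ell_1n_2))$ operations and $n_1$ erasure decodings of $\mathcal C_2$.*

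**Comparison to the earlier bound.** For $\ell_1,\ell_2\ge2$ we have $N=2^{O_\varepsilon(\log\ell_1\log\ell_2)}$. This gives the bound of [4] with no dependence on $q$, $\delta_1$ or $\delta_2$. The explicit form of that bound [4, Theorem 5.7], which also covers $\ell_i=1$, is

$$4\,q^{\frac{9}{4\delta_1^2\varepsilon^2}\ln\frac{24\ell_1}{\varepsilon}\ln\frac{24\ell_2}{\varepsilon}}$$

at radius $\eta^*-\varepsilon$. Our $N$ is smaller for every choice of parameters, because $t\le\varepsilon^{-1}\ln(6\ell_2/\varepsilon)$ and $\frac94\ln q>1$.

Iteration gives the statement for higher powers.

**Corollary 2.2.** *Let $\mathcal C$ be a linear code of relative distance $\delta$. Let $0<\eta,\varepsilon<1$, $\ell=\ell(\mathcal C,\eta)$ and $t=\lceil\varepsilon^{-1}\ln(2\ell/\varepsilon)\rceil$. If $\rho_m:=\delta^{m-1}\eta-\varepsilon\sum_{i=0}^{m-2}\delta^i$ is nonnegative, then*

$$\ell(\mathcal C^{\otimes m},\rho_m)\le(\ell+1)^{(t+2)^{m-1}}.$$

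**2.1.1. Tensor decoder overview.** The earlier decoders commit to one candidate in each line, and must then cope with wrong choices. Two changes remove this difficulty.

First, the guess may mark a sampled row as unusable. The correct guess therefore contains no false symbol, and a true column can never conflict with it.

Second, we keep every column candidate consistent with the guess. All true columns that were in the lists survive, and only a few columns retain a false candidate. A true row can conflict only with those few columns, while a false row conflicts with many true ones. A single threshold then identifies the true rows without error, and erasure decoding supplies the rest.

### 2.2. Interleaved codes

**Theorem 2.3.** *Let $\mathcal C$ be a code of relative distance $\delta$, and let $0\le\eta<\delta$. For every $m\ge1$,*

$$\ell(\mathcal C^{\odot m},\eta)\le\ell(\mathcal C,\eta)^{\log_2\frac{\delta}{\delta-\eta}}.$$

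This is (1.1) without the binomial factor and without rounding the exponent.

**2.2.1. Proof technique.** The *slack* of a set of nearby codewords is $\delta$ minus the fraction of rows where all of them are in error. When the set is split according to one column, any two parts together have at most the slack of the whole. A suitable power of the slack therefore bounds the size of the set.

## 3. Interleaved Codes

*Proof of Theorem 2.3.* Fix a received $n\times m$ matrix $R$, and let $\mathcal L$ be the set of codewords of $\mathcal C^{\odot m}$ within distance $\eta$ of $R$. Put $\ell=\ell(\mathcal C,\eta)$ and $p=\log_2\ell$. For nonempty $\mathcal F\subseteq\mathcal L$, define

$$E(\mathcal F)=\{i: C[i,*]\ne R[i,*]\text{ for all }C\in\mathcal F\},\qquad g(\mathcal F)=\delta-|E(\mathcal F)|/n .$$

Then $\delta-\eta\le g(\mathcal F)\le\delta$. We prove by induction on $|\mathcal F|$ that

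$$|\mathcal F|\le\big(g(\mathcal F)/(\delta-\eta)\big)^p. \tag{3.1}$$

The theorem follows by taking $\mathcal F=\mathcal L$, since $(\delta/(\delta-\eta))^p=\ell^{\log_2(\delta/(\delta-\eta))}$.

The case $|\mathcal F|=1$ is clear. Otherwise, choose a column $j$ on which the members of $\mathcal F$ are not all equal, and partition $\mathcal F$ into $\mathcal F_1,\dots,\mathcal F_k$ by the value of that column. Every such value is within distance $\eta$ of $R[*,j]$. Hence $2\le k\le\ell$, and $p\ge1$. Write $g=g(\mathcal F)$ and $g_a=g(\mathcal F_a)$, numbered so that $g_1\ge g_2\ge\dots\ge g_k$.

The $j$th columns of $\mathcal F_1$ and $\mathcal F_2$ differ in at least $\delta n$ positions. At each of these positions, at least one of them differs from $R[*,j]$. Thus $|E(\mathcal F_1)\cup E(\mathcal F_2)|\ge\delta n$. Both sets contain $E(\mathcal F)$, so

$$|E(\mathcal F_1)|+|E(\mathcal F_2)|\ge\delta n+|E(\mathcal F)|,\qquad\text{that is,}\qquad g_1+g_2\le g .$$

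In particular $0<g_2\le g/2$. By induction,

$$(\delta-\eta)^p|\mathcal F|\le\sum_a g_a^p\le(g-g_2)^p+(\ell-1)g_2^p\le g^p .$$

For the last step, the function $y\mapsto(g-y)^p+(\ell-1)y^p$ is convex on $[0,g/2]$ and equals $g^p$ at both endpoints, because $2^p=\ell$. This proves (3.1). $\square$

## 4. List Decoding Tensor Products

We use the notation of Theorem 2.1. The symbol $\perp$ in a guess means that the sampled row is to be ignored.

---

**Algorithm 1.** SieveDecode

**Input:** A received $n_2\times n_1$ matrix $R$.

**Setup:** For each row $i$, let $A_i$ be the set of codewords of $\mathcal C_1$ within distance $\eta_1$ of $R[i,*]$. For each column $j$, let $B_j$ be the set of codewords of $\mathcal C_2$ within distance $\eta_2$ of $R[*,j]$.

Draw $i_1,\dots,i_t\in[n_2]$ independently and uniformly. For each guess $(a_1,\dots,a_t)$ with $a_s\in A_{i_s}\cup\{\perp\}$, perform the following trial.

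- **Phase 1.** For each column $j$, keep the candidates consistent with the guess:
$$B'_j=\{b\in B_j:\ b[i_s]=a_s[j]\text{ for all }s\text{ with }a_s\ne\perp\}.$$

- **Phase 2.** Say that column $j$ *objects* to $a\in A_i$ if some $b\in B'_j$ has $b[i]\ne a[j]$. If exactly one $a\in A_i$ has fewer than $\varepsilon n_1$ objecting columns, write it in row $i$. Otherwise leave row $i$ blank.

- **Phase 3.** If fewer than $\delta_2n_2$ rows are blank, erasure decode each column in $\mathcal C_2$. Output the result if it is a codeword within distance $\eta^*-\varepsilon$ of $R$.

---

Before the analysis, we note that the product of logarithms in $\log N$ is unavoidable at this level of generality.

**Lemma 4.1.** *For all $k_1,k_2\ge1$ there are binary linear codes with $\delta_i=1/8$ such that, for $\eta_i=3/4$ and $\varepsilon=1/32$, we have $\ell_i=2^{k_i}$ and $\ell(\mathcal C_2\otimes\mathcal C_1,\eta^*-\varepsilon)=2^{k_1k_2}$.*

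*Proof.* Let $\mathcal C_i$ be the Hadamard code of dimension $k_i$, padded with zeros to four times its length. All its codewords are within distance $1/4$ of zero, so $\ell_i=2^{k_i}$. All $2^{k_1k_2}$ codewords of the product are within distance $1/16=\eta^*-\varepsilon$ of zero. $\square$

This example has $\eta_i>\delta_i$, so it is consistent with the polynomial bound of [4, Theorem 2.8] for binary linear codes with $\eta_i\le\delta_i$.

## 5. Analysis of the Tensor Product Decoder

Fix a codeword $C\in\mathcal C_2\otimes\mathcal C_1$ within distance $\eta^*-\varepsilon$ of $R$. Call row $i$ *good* if $C[i,*]\in A_i$, and column $j$ *good* if $C[*,j]\in B_j$. Other rows and columns are *bad*.

**Lemma 5.1.** *At most $(\delta_2-\varepsilon)n_2$ rows and at most $(\delta_1-\varepsilon)n_1$ columns are bad. Hence distinct codewords of $\mathcal C_2$ differ in at least $\varepsilon n_2$ good rows, and distinct codewords of $\mathcal C_1$ differ in at least $\varepsilon n_1$ good columns.*

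*Proof.* A bad row contains more than $\eta_1n_1$ errors. So the fraction of bad rows is at most $(\eta^*-\varepsilon)/\eta_1\le\delta_2-\varepsilon$. The argument for columns is the same. For the second statement, subtract these bounds from the distances of the codes. $\square$

We follow the trial with the *correct guess*: $a_s=C[i_s,*]$ if row $i_s$ is good, and $a_s=\perp$ otherwise. In this trial, $B'_j$ consists of the words of $B_j$ that agree with $C[*,j]$ on all sampled good rows. In particular, $C[*,j]\in B'_j$ for every good column $j$.

### 5.1. Phase 1

Call column $j$ *spoiled* if $B'_j$ contains a word other than $C[*,j]$.

**Claim 5.2.** *With probability at least $1/2$, fewer than $\varepsilon n_1$ columns are spoiled.*

*Proof.* By Lemma 5.1, a word $b\in B_j$ other than $C[*,j]$ differs from $C[*,j]$ in at least $\varepsilon n_2$ good rows. It survives only if the sample misses all of them, which has probability at most $(1-\varepsilon)^t$. So each column is spoiled with probability at most $\ell_2e^{-\varepsilon t}\le\varepsilon/2$. Markov's inequality gives the claim. $\square$

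### 5.2. Phases 2 and 3

**Claim 5.3.** *If fewer than $\varepsilon n_1$ columns are spoiled, the trial outputs $C$.*

*Proof.* Let $a\in A_i$. If $a=C[i,*]$, only spoiled columns can object to $a$, and there are fewer than $\varepsilon n_1$ of them. If $a\ne C[i,*]$, then by Lemma 5.1 the two differ in at least $\varepsilon n_1$ good columns $j$. Each of these columns objects, since $C[*,j]\in B'_j$.

Thus Phase 2 fills every good row correctly and leaves every bad row blank. Fewer than $\delta_2n_2$ rows are bad, so each column has a unique completion in $\mathcal C_2$, and Phase 3 recovers $C$. $\square$

### 5.3. List size and running time

*Proof of Theorem 2.1.* A run of the algorithm has at most $(\ell_1+1)^t$ trials, so it outputs at most that many codewords. By Claims 5.2 and 5.3, it outputs each codeword within distance $\eta^*-\varepsilon$ of $R$ with probability at least $1/2$. Taking expectations, there are at most $2(\ell_1+1)^t=N$ such codewords.

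To find them all, repeat the sampling and the trials $\lceil\log_2(4N)\rceil$ times, reusing the lists $A_i$ and $B_j$. By a union bound, some codeword is missed with probability at most $1/4$.

In a trial, Phase 1 takes $O(t\ell_2n_1)$ operations and Phase 2 takes $O(\ell_1\ell_2n_1n_2)$. Phase 3 takes $n_1$ erasure decodings and one distance computation. For linear codes, erasure decoding amounts to solving a linear system. The rows it produces are linear combinations of the filled rows, so they lie in $\mathcal C_1$ and no further membership test is needed. $\square$

*Proof of Corollary 2.2.* Put $L_m=\ell(\mathcal C^{\otimes m},\rho_m)$, so that $L_1=\ell$. For $m\ge2$ we have $\rho_m=\delta\rho_{m-1}-\varepsilon$, so $\rho_m\ge0$ implies $\rho_{m-1}>0$. Apply Theorem 2.1 with

$$\mathcal C_1=\mathcal C^{\otimes(m-1)},\quad\eta_1=\rho_{m-1},\qquad\mathcal C_2=\mathcal C,\quad\eta_2=\eta .$$

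Here $\delta_1=\delta^{m-1}$ and $\rho_{m-1}\le\delta^{m-2}\eta$, so $\eta^*=\delta\rho_{m-1}$ and $\eta^*-\varepsilon=\rho_m$. Therefore

$$L_m+1\le2(L_{m-1}+1)^t+1\le(L_{m-1}+1)^{t+2},$$

and the bound follows by induction. $\square$
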